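\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\se{{\mathsf e}}
\newcommand\sj{{\mathsf j}}
\newcommand\sr{{\mathsf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A direct energy proof of convective stability of hydraulic shocks for the Saint Venant equations}
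\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Revisiting work of Faye--Rodrigues--Yang--Zumbrun, we give an elementary proof that hydraulic shocks of the Saint Venant equations are convectively exponentially stable, spectrally and nonlinearly, under their sharp condition on the Froude number. After an explicit rescaling, the antiderivative of the height perturbation solves a damped Klein--Gordon equation with positive potential and dissipative boundary condition. One energy estimate for this equation treats smooth, discontinuous and nonmonotone profiles together, in every exponential weight that yields a spectral gap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Stability of hydraulic shocks in inclined shallow water flow was established in \cite{YZ,SYZ} for Froude number $F<2$. For $F>2$ their endstates are unstable, but the waves may still be \emph{convectively stable}, that is, stable in an exponentially weighted norm moving with the wave \cite{Sa}. Faye, Rodrigues, Yang and Zumbrun \cite{FRYZ} determined when this happens, for all $F$. The purpose of this paper is to give a short, direct proof of their theorem.

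The equations, for fluid height $h$ and discharge $q$, are
\begin{equation}\label{sv}
\d_th+\d_xq=0,\qquad
\d_tq+\d_x\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)=h-\frac{|q|q}{h^2}.
\end{equation}
A \emph{hydraulic shock} is a traveling wave $w=(h,q)=W(x-ct)$, $W=(H,Q)$, joining equilibria of heights $H_L$ at $-\infty$ and $H_R$ at $+\infty$. It is either smooth or contains one Lax shock, called the subshock. The main theorem of \cite{FRYZ} says that convective exponential stability holds when
\begin{equation}\label{cond}
\nu:=\sqrt{H_L/H_R}>1,\qquad F<\sqrt{2\nu(\nu+1)},
\end{equation}
and that the wave is unstable in all weights when either inequality is strictly reversed.

The proof there has three parts. The essential spectrum is located by estimating complex square roots. Unstable eigenvalues are excluded by a generalized Sturm--Liouville argument, which uses a homotopy of variational problems, inequalities from \cite{SYZ}, and a separate treatment of piecewise constant waves; for $F<2$ the spectral result of \cite{SYZ} is quoted. Finally, nonlinear stability is quoted from a general theory announced as forthcoming work of Faye and Rodrigues. The other available passages from spectral to nonlinear stability across a subshock, \cite{YZ,FR} and the recent \cite{ABYZ}, combine Green function bounds with high-frequency damping estimates. They are stated for stable endstates, which excludes $F>2$.

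\subsection{Results}
We replace the eigenvalue analysis and the whole passage to nonlinear stability by a single energy estimate.

\subsubsection{Essential spectrum} (Sections \ref{s:waves} and \ref{s:spectral})
We reduce stability of the weighted essential spectrum to three sign conditions at each endstate, and call weights satisfying them \emph{admissible}. Such weights exist exactly under \eqref{cond}.

\subsubsection{The energy estimate} (Section \ref{s:kg})
Put $\Delta:=H_L-H_R$. Let $z$ be the antiderivative of the height perturbation, divided by $\sqrt{|H-H_L|(H-H_R)}$ (by an exponential, if $H\equiv H_L$). Behind the subshock, placed at $x=0$, the linearized equations become
\begin{equation}\label{introKG}
\rho z_{tt}-(\rho az_x+\rho kz_t)_x-\rho kz_{tx}+\rho\gamma z_t+\frac{\Delta^2}{4\rho a}\,z=0.
\end{equation}
If the flow ahead is unperturbed, the jump conditions become $\rho az_x+2\rho kz_t+\frac\Delta2z=0$ at $x=0$. Here $\rho,a,k$ are positive rational functions of $H$, and $\gamma$ is positive exactly under \eqref{cond}. Multiplying by $z_t$ gives
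\[
\frac{\md}{\md t}\bigg(\frac12\int_{-\infty}^0\Big(\rho z_t^2+\rho az_x^2+\frac{\Delta^2z^2}{4\rho a}\Big)+\frac\Delta4z^2\big|_{x=0}\bigg)
=-\int_{-\infty}^0\rho\gamma z_t^2-\rho kz_t^2\big|_{x=0}.
\]
This identity is the reason for stability. Proposition~\ref{p:energy} is a strict version of it, valid in every admissible weight and under small changes of the coefficients and of the boundary.

\subsubsection{Spectral and nonlinear stability} (Section \ref{s:stab})
Applying the estimate to an eigenfunction gives the spectral classification, Theorem~\ref{t:spectral}, which contains \cite[Proposition~4.3]{FRYZ}. Applying it to the antiderivative and its first two time derivatives gives nonlinear stability, Theorem~\ref{t:nonlinear}. This is \cite[Theorems~5.3 and~5.4]{FRYZ}, with the same $H^2$ data and the same range of weights. The only outside results used are classical facts on asymptotically constant linear ODE and on short-time existence for hyperbolic systems; they are stated where needed.

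\subsection{Discussion and open problems}
The stability theorem is due to \cite{FRYZ}, and our contribution is the proof. The closest earlier argument is the Liouville transformation of \cite{SYZ,FRYZ}. Our change of unknown is a variant of it, and $\gamma$ is, up to a positive factor, the coefficient whose sign is studied there. The difference is that ours does not involve the spectral parameter, so that it can be used for the evolution problem. It is also normalized so that the potential and the boundary coefficient are visibly positive.

Several other ingredients are borrowed. Energy estimates for antiderivatives are classical for viscous and relaxation shocks \cite{Go,L}, and $\rho$ has the form of the weight of Matsumura and Nishihara \cite{MN}. Producing a positive potential from the geometric mean of two positive solutions is the supersolution construction of Hardy weights \cite{DFP}. Weighted energies for damped hyperbolic fronts are used in \cite{GaR}, and admissibility is a weighted form of Whitham's subcharacteristic condition \cite{W}. An $H^2$ Lyapunov function for a boundary-controlled hydraulic jump appears in \cite{BCHS}. Faye and Rodrigues \cite{FR} remark that, when spectral stability can be proved by hand, one may expect a direct nonlinear proof.

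We do not reprove the auxiliary linear $L^p$ bounds of \cite[Section~5.1]{FRYZ}, which our argument does not need, and we consider only exponential weights, as in the definition of convective stability given there. It would be interesting to know which other $2\times2$ relaxation systems have $\gamma>0$ along large-amplitude profiles.

\section{Traveling waves}\label{s:waves}

\subsection{Profiles}
We work in the frame moving at the wave speed $c$, with unknowns $h$ and $p:=ch-q$. All solutions below have $q>0$, so \eqref{sv} reads
\begin{equation}\label{hp}
h_t=p_x,\qquad p_t=\d_xP(h,p)-R(h,p),
\end{equation}
where
\[
P(h,p):=\frac{p^2}{h}+\frac{h^2}{2F^2},\qquad R(h,p):=h-\Big(c-\frac ph\Big)^2.
\]
With $[\,\cdot\,]$ denoting right trace minus left trace, the Rankine--Hugoniot conditions at a shock $x=s(t)$ are
\begin{equation}\label{RH}
s'\,[h]=-[p],\qquad [h]\,[P]=[p]^2.
\end{equation}
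Along a profile $p$ equals a constant $q_0$. Since $Q=H^{3/2}$ at both ends,
\[
c=\frac{H_L^{3/2}-H_R^{3/2}}{H_L-H_R},\qquad
q_0=\frac{H_LH_R}{\sqrt{H_L}+\sqrt{H_R}}=\frac{H_L^{3/2}}{\nu(\nu+1)}=\frac{\nu^2H_R^{3/2}}{\nu+1}.
\]
We write $P(H)$, $R(H)$ for the values at $(H,q_0)$, and introduce the following functions of $H$:
\[
k:=\frac{q_0}{H}=\frac{P_p}2,\quad U:=c-k,\quad a:=P_h=\frac H{F^2}-k^2,\quad
b:=R_h=1-\frac{2kU}{H},\quad d:=R_p=\frac{2U}H.
\]
The characteristic speeds are $c_\pm:=-k\pm\sqrt H/F$. Thus $a=-c_+c_-$, and $a$ has the sign of $H-H_s$, where $H_s:=(Fq_0)^{2/3}$. The cubic $H^2R(H)$ has roots $H_L$, $H_R$ and $H_{out}:=q_0^2/(H_LH_R)<\min(H_L,H_R)$. Hence the profile equation is
\begin{equation}\label{ode}
aH'=R(H)=\frac{(H-H_L)(H-H_R)}{\rho},\qquad \rho:=\frac{H^2}{H-H_{out}},
\end{equation}
with $[P(H)]=0$ at a jump. Primes on functions of $H$ will denote $x$-derivatives along the profile.

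The waves under study are read off the phase line of \eqref{ode}. We label them as in \cite{FRYZ}.
\begin{itemize}
\item Type (i): $H_L<H_R<H_s$, and $H$ is smooth and increasing.
\item Types (ii)--(iv): $H_R<H_s<H_L$. Let $H_*>H_s$ be defined by $P(H_*)=P(H_R)$. On $x<0$ the profile runs from $H_L$ to $H(0^-)=H_*$, and on $x>0$ it equals $H_R$. The type is (ii), (iii) or (iv) according as $H_*>H_L$, $H_*=H_L$ or $H_*<H_L$.
\item Type (v): $H_s<H_R<H_L$, and $H$ is smooth and decreasing.
\end{itemize}
We set $\Omega:=\R$ for smooth waves and $\Omega:=\R\setminus\{0\}$ for discontinuous ones.

For types (ii)--(v), the \emph{subsonic part} of the wave is the part where $a>0$: the whole line for type (v), and $x<0$ otherwise. The closure $I$ of the range of $H$ on it is a compact interval in $[H_R,\infty)$, on which $a,\rho,k,U$ are positive. By \eqref{ode}, $b=\Delta/\rho>0$ at $H_L$ and $b=-\Delta/\rho<0$ at $H_R$. At an infinite end of the subsonic part, $H$ and its derivatives approach their limits at rate $\cO(e^{bx/a})$, with $b/a$ evaluated at the endstate. On the \emph{supersonic part} $x>0$ of a discontinuous wave, $c_-<c_+<0$ and $a<0$.

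\subsection{The damping coefficient}
Using $k'=-kR/(aH)$ and $R=H-U^2$, we find on the subsonic part
\begin{equation}\label{gamma}
\gamma:=d-k'-\frac{kb}a=\frac Ua\Big(\frac2{F^2}-\frac{q_0U}{H^2}\Big).
\end{equation}

\begin{lemma}\label{l:gamma}
For a wave of type \textup{(ii)--(v)}, $\gamma>0$ on $I$ if and only if \eqref{cond} holds. This is always the case for types \textup{(iii)--(v)}.
\end{lemma}

\begin{proof}
At $H=H_L$ we have $q_0U/H^2=1/(\nu(\nu+1))$, so \eqref{cond} says that $\gamma(H_L)>0$. For type (ii), $H\ge H_L$ on $I$. Hence $R\geq0$, that is, $U\le\sqrt H$, and $q_0U/H^2\le q_0H_L^{-3/2}=1/(\nu(\nu+1))$.

For types (iii)--(v), $P(H)\geq P(H_R)$ on $I$, because $P$ increases beyond $H_s$. Put $y:=H/H_R\ge1$ and $\hat q:=q_0H_R^{-3/2}=\nu^2/(\nu+1)>1/2$. Dividing the inequality by $y-1$ gives $2F^2\hat q^2\le y(y+1)$, which extends to $y=1$ by continuity. Since $U/\sqrt{H_R}=1+\hat q-\hat q/y$,
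\[
\frac{F^2q_0U}{H^2}=\frac{F^2\hat q^2}{y^2}\Big(\frac1{\hat q}+1-\frac1y\Big)
<\frac{y+1}{2y}\Big(3-\frac1y\Big)=2-\frac{(y-1)^2}{2y^2}\le2.\qedhere
\]
\end{proof}

\section{Spectral framework and essential spectrum}\label{s:spectral}

\subsection{Linearization and spectrum}
A \emph{weight} is a pair $(\eta_L,\eta_R)$ with $\eta_L\ge0\ge\eta_R$. We set $\omega(x):=e^{-\eta_Lx}$ for $x<0$ and $\omega(x):=e^{-\eta_Rx}$ for $x>0$, so that $\omega\geq1$. The space $L^2_\eta$ has norm $\|f\|_\eta:=\|\omega f\|_{L^2}$, and $H^n_\eta(\Omega)$ consists of the functions whose derivatives on $\Omega$ up to order $n$ lie in $L^2_\eta$.

Let $v=(v_1,v_2)$ be a perturbation of $(h,p)$ and $\psi$ a displacement of the subshock. Linearizing \eqref{hp}--\eqref{RH} gives the operators
\begin{equation}\label{Llambda}
L_\lambda(v,\psi):=\begin{pmatrix}
\lambda v_1-v_2'\\
\lambda v_2-(av_1+2kv_2)'+bv_1+dv_2\\
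\lambda\psi\,[H]+[v_2]\\
[av_1+2kv_2]-R(H_*)\,\psi
\end{pmatrix}
\end{equation}
from $H^1_\eta(\Omega)^2\times\C$ to $(L^2_\eta)^2\times\C^2$. Here and below, $\psi$ and all jump terms are to be deleted for smooth waves. Up to a constant change of basis, these are the operators of \cite[Section~3.1]{FRYZ}. The \emph{spectrum} is the set of $\lambda$ for which $L_\lambda$ is not invertible. There is a \emph{spectral gap} if the spectrum lies in $\{\Re\lambda\le-\theta\}\cup\{0\}$ for some $\theta>0$.

Substituting $v=(\phi_x,\phi_t)$ and $[\phi]=(H_*-H_R)\psi$ in the linearized evolution equations leaves $\cL\phi=0$ and $\cB\phi=0$, where
\begin{equation}\label{LB}
\begin{aligned}
\cL\phi&:=\phi_{tt}-(a\phi_x+2k\phi_t)_x+b\phi_x+d\phi_t,\\
\cB\phi&:=[a\phi_x+2k\phi_t]-\beta\,[\phi],\qquad
\beta:=\frac{R(H_*)}{H_*-H_R}=\frac{H_*-H_L}{\rho(H_*)}.
\end{aligned}
\end{equation}

\subsection{Admissible weights}
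Freeze the coefficients at an endstate $H$, where $U=\sqrt H$, and let $\eta\in\R$. Then
\[
e^{-\eta x}\cL\,e^{\eta x}=\d_t^2-2k\d_t\d_x-a\d_x^2+D\d_t+B\d_x+V,
\]
with
\begin{equation}\label{DBV}
D=d-2k\eta,\qquad B=b-2a\eta,\qquad V=\eta(b-a\eta).
\end{equation}
In terms of
\[
\tau_\pm:=-c_\pm\eta-\frac{1\mp F/2}{\sqrt H},
\]
we have $D=-(\tau_++\tau_-)$ and $B=-(c_-\tau_++c_+\tau_-)$. So the limiting system has a mode $e^{\lambda t+(\eta+\mbi\xi)x}$ if and only if
\begin{equation}\label{disp}
(\lambda+\mbi c_+\xi-\tau_+)(\lambda+\mbi c_-\xi-\tau_-)=\tau_+\tau_--V.
\end{equation}
Let $\Sigma$ be the set of roots $\lambda$ of \eqref{disp} as $\xi$ ranges over $\R$. For $(H,\eta)=(H_L,\eta_L)$ or $(H_R,\eta_R)$, the set $\Sigma$ lies in the spectrum. Indeed, cutting off the mode to ever longer and more distant intervals shows that $L_\lambda$ is not bounded below.

\begin{definition}
The rate $\eta$ is \emph{admissible} at an endstate if $\tau_+<0$, $\tau_-<0$ and $V>0$. A weight is admissible if $\eta_L$ is admissible at $H_L$ and $\eta_R$ is admissible at $H_R$.
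\end{definition}

For $D\neq0$ put
\begin{equation}\label{musigma}
\mu:=B/D,\qquad\sigma:=a-2k\mu-\mu^2=(c_+-\mu)(\mu-c_-).
\end{equation}
Then $D^2\sigma=(c_+-c_-)^2\tau_+\tau_-$. Hence \emph{$\eta$ is admissible if and only if $D$, $V$ and $\sigma$ are positive}.

\begin{lemma}\label{l:disp}
If $\eta$ is admissible, then $\Sigma\subset\{\Re\lambda\le-\theta\}$ for some $\theta>0$. Conversely, if $\Sigma\subset\{\Re\lambda\le-\theta\}\cup\{0\}$ for some $\theta>0$, then $\eta$ is admissible. If $\max(\tau_+,\tau_-)>0$, then $\Sigma$ meets $\{\Re\lambda>0\}$.
\end{lemma}

\begin{proof}
Let $\eta$ be admissible and $\Re\lambda>-\theta$, with $\theta$ small. Both factors in \eqref{disp} have positive real part. If their product is real, it is therefore positive, and at least $(|\tau_+|-\theta)(|\tau_-|-\theta)>\tau_+\tau_--V$. So $\lambda\notin\Sigma$.

As $\xi\to\infty$ the roots are $-\mbi c_\pm\xi+\tau_\pm+o(1)$. This proves the last claim, and shows that a gap forces $\tau_\pm<0$. At $\xi=0$ the equation is $\lambda^2+D\lambda+V=0$, which has a positive root if $V<0$. If $V=0$, there are small nonzero roots for small $\xi\ne0$, since the constant term is then $a\xi^2+\mbi B\xi\neq0$.
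\end{proof}

\begin{lemma}\label{l:weights}
Admissible weights exist if and only if \eqref{cond} holds. In that case, at an endstate with $a>0$, the admissible rates form an interval that contains $b/(2a)$ and lies strictly between $0$ and $b/a$. If the wave is of type \textup{(i)}, or if $F>\sqrt{2\nu(\nu+1)}$, then $\max(\tau_+,\tau_-)>0$ at $H_L$ for every $\eta_L\ge0$.
\end{lemma}

\begin{proof}
Assume \eqref{cond}. If $a>0$, the rate $\eta=b/(2a)$ gives $B=0$, $D=\gamma$, $V=b^2/(4a)$ and $\sigma=a$, so it is admissible by Lemma~\ref{l:gamma}. The admissible rates form an interval because $\tau_\pm$ are affine and $V$ is concave in $\eta$, and $V>0$ confines them between $0$ and $b/a$. At a supersonic endstate $H_R$, every sufficiently negative rate is admissible.

For types (ii)--(v), we have $c_-<0<c_+$ at $H_L$, and for every $\eta$
\[
c_+\tau_-+|c_-|\tau_+=F\Big(\frac1{\nu(\nu+1)}-\frac2{F^2}\Big).
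\]
So $\max(\tau_+,\tau_-)\geq0$ if \eqref{cond} fails, with strict inequality if $F>\sqrt{2\nu(\nu+1)}$. For type (i), $H_R<H_s$ means $F>(\nu+1)/\nu^2>2$. As $c_+<0$ at $H_L$, we get $\tau_+>0$ for all $\eta_L\ge0$.
\end{proof}

In particular, admissible weights satisfy $\eta_L>0>\eta_R$, and $H'$ belongs to $H^n_\eta(\Omega)$ for all $n$.

\section{Klein--Gordon analysis}\label{s:kg}

In this section we fix a wave of type (ii)--(v) and an admissible weight. Then \eqref{cond} holds, so $\gamma>0$ on $I$. For a discontinuous wave we continue both pieces of the profile slightly past $x=0$ as solutions of \eqref{ode}, and call them $H^-$ and $H^+\equiv H_R$. For a smooth wave $H^\pm:=H$.

\subsection{The reduced problem}
On the subsonic part define
\[
\overline H:=\frac{H_L+H_R}2,\qquad \ell:=\frac{H-\overline H}{\rho a},\qquad g_0(x):=\exp\int_0^x\ell.
\]
Unless $H$ is constant, $g_0$ is a multiple of $\sqrt{|H-H_L|(H-H_R)}$. At an endstate, $\ell=b/(2a)$.

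\begin{lemma}\label{l:KG}
On the subsonic part, if $\phi=g_0z$, then
\[
g_0^{-1}\cL\phi=z_{tt}-\rho^{-1}(\rho az_x+\rho kz_t)_x-kz_{tx}+\gamma z_t+\frac{\Delta^2}{4\rho^2a}\,z.
\]
For a discontinuous wave, at $x=0^-$,
\begin{equation}\label{robin}
a\phi_x+2k\phi_t-\beta\phi=az_x+2kz_t+\frac\Delta{2\rho}\,z.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\[
g_0^{-1}\cL\phi=z_{tt}-2kz_{tx}-az_{xx}+(d-2k'-2k\ell)z_t+(b-a'-2a\ell)z_x+\big(b\ell-a\ell^2-(a\ell)'\big)z.
\]
Differentiating $\rho R=(H-H_L)(H-H_R)$ with respect to $H$ and using $R=aH'$ gives $b=2a\ell-a\rho'/\rho$. Hence the coefficient of $z_x$ is $-(\rho a)'/\rho$, and that of $z_t$ is $\gamma-(\rho k)'/\rho$. The coefficient of $z$ is
\[
a\ell^2-\frac{(\rho a\ell)'}\rho=a\ell^2-\frac{H'}{\rho}
=\frac{(H-\overline H)^2-(H-H_L)(H-H_R)}{\rho^2a}=\frac{\Delta^2}{4\rho^2a}.
\]
Finally, $a\ell-\beta=(H_L-\overline H)/\rho=\Delta/(2\rho)$ at $x=0^-$.
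\end{proof}

\subsection{The multiplier}\label{s:mult}
The factor $g_0$ corresponds to the particular rate $b/(2a)$. To reach the given weight, we change the rate slowly and far from the origin. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $M$, set on the subsonic part
\[
\kappa(x):=\big(\eta_L-\ell(H_L)\big)\chi(-x/M)+\big(\eta_R-\ell(H_R)\big)\chi(x/M),\qquad
g:=g_0\exp\int_0^x\kappa,
\]
keeping the second term of $\kappa$ only for smooth waves. On the supersonic part, set $\kappa:=0$ and $g:=e^{\eta_Rx}$, and redefine $\rho$ to be a constant $N\geq1$, to be chosen. Then $g\omega$ is bounded above and below by positive constants.

From now on $z:=\phi/g$ and $Z:=(z,z_t,z_x)$. By Lemma~\ref{l:KG}, $g^{-1}\cL\phi=\Lambda z$, where
\[
\Lambda z:=z_{tt}-\rho^{-1}(\rho az_x+\rho kz_t)_x-kz_{tx}+Dz_t+Bz_x+Vz-\rho^{-1}(\rho a\kappa)'z.
\]
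Here $D,B,V$ are given by \eqref{DBV} on the supersonic part, and on the subsonic part by
\[
D=\gamma-2k\kappa,\qquad B=-2a\kappa,\qquad V=\frac{\Delta^2}{4\rho^2a}-a\kappa^2.
\]
Define $\mu$ and $\sigma$ by \eqref{musigma}.

\emph{The functions $D$, $V$, $\sigma$ are bounded above and below by positive constants, uniformly in large $M$.} On the supersonic part this is admissibility. On the subsonic part, where $\kappa=0$, it follows from $\gamma>0$ and $\sigma=a$. Where $\kappa\ne0$ we have $|x|\geq M$, so $H$ is close to an endstate. Then $D,B,V$ are close to the values \eqref{DBV} for the rate $b/(2a)+\kappa(x)$. By Lemma~\ref{l:weights}, this rate stays in a compact interval of admissible rates.

Put $X:=z_t+\mu z_x$, so that $Dz_t+Bz_x=DX$. The product rule gives
\begin{align*}
\rho z_t\,\Lambda z&\simeq\d_t\big\{\tfrac\rho2(z_t^2+az_x^2+Vz^2)\big\}-\d_x\big\{\rho(az_x+kz_t)z_t\big\}+\rho DXz_t,\\
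\rho\mu z_x\,\Lambda z&\simeq\d_t\big\{\rho\mu(z_tz_x-kz_x^2)\big\}-\d_x\big\{\tfrac{\rho\mu}2(z_t^2+az_x^2-Vz^2)\big\}+\rho DX\mu z_x,\\
\rho z\,\Lambda z&\simeq\d_t\big\{\rho z(z_t-kz_x+\tfrac12Dz)\big\}-\d_x\big\{\rho z(az_x+kz_t-\tfrac12Bz)\big\}\\
&\qquad+\rho(az_x^2+2kz_tz_x-z_t^2+Vz^2).
\end{align*}
The sign $\simeq$ means equality up to a quadratic form in $Z$ with coefficients $\cO(|\kappa'|+|\kappa H'|)=\cO(1/M)$. To see this, note that $B$ and $\mu$ carry a factor $\kappa$ on the subsonic part, while all coefficients are constant on the supersonic part, where the identities are exact.

Adding the first two identities to $\eps$ times the third, we obtain
\begin{equation}\label{identity}
\rho\,(X+\eps z)\,\Lambda z=\d_t\se+\d_x\sj+\sr,
\end{equation}
where
\begin{align*}
\se/\rho&=\tfrac12(X^2+\sigma z_x^2+Vz^2)+\eps z(z_t-kz_x+\tfrac12Dz),\\
\sr/\rho&=DX^2+\eps\big(\sigma z_x^2+Vz^2+2(\mu+k)Xz_x-X^2\big)+\cO(1/M)|Z|^2,\\
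-\sj/\rho&=(az_x+kz_t)(z_t+\eps z)+\tfrac\mu2(z_t^2+az_x^2-Vz^2)-\tfrac\eps2Bz^2.
\end{align*}
We use superscripts $\pm$ for traces at the subshock.

\begin{lemma}\label{l:signs}
One may choose $\eps$, $M$, $N$ and positive constants $\theta_0$, $K$, $C$ so that $\se\geq\theta_0|Z|^2$ and $\sr\ge\theta_0|Z|^2$ everywhere and, for a discontinuous wave, at $x=0$,
\begin{equation}\label{flux}
\sj^--\sj^+\ \ge\ 2Kz^-z_t^-+\theta_0\big(|Z^-|^2+|Z^+|^2\big)-C|\cB\phi|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $D,V,\sigma$ are uniformly positive, Young's inequality gives the first two bounds if we take $\eps$ small and then $M$ large.

At $0^+$, for $\eps=0$,
\[
-\sj^+/N=\big(k+\tfrac\mu2\big)z_t^2+az_tz_x+\tfrac{a\mu}2z_x^2-\tfrac{\mu V}2z^2.
\]
Here $a<0$, and $\sigma>0$ gives $\mu<c_+<0$. The last two coefficients are therefore positive, and the form in $(z_t,z_x)$ has discriminant $a\sigma<0$. So $-\sj^+/N$ is positive definite, and remains so for small $\eps$.

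At $0^-$ we have $\mu=B=0$. Let $\zeta$ denote the quantity \eqref{robin}. Substituting $az_x+kz_t=\zeta-kz_t-\frac\Delta{2\rho}z$ gives
\[
\sj^-=2Kzz_t+\rho kz_t^2+\tfrac{\eps\Delta}2z^2-\rho\zeta(z_t+\eps z),\qquad 2K:=\tfrac\Delta2+\eps\rho k.
\]
As $|Z^-|\le C(|z|+|z_t|+|\zeta|)$, it follows that $\sj^-\ge2Kzz_t+\theta_0|Z^-|^2-C\zeta^2$ for small $\theta_0$. By \eqref{LB}, $|\zeta|\le|\cB\phi|+C|Z^+|$. None of these constants depends on $N$, so \eqref{flux} follows for large $N$.
\end{proof}

\subsection{The energy estimate}
We now let the subshock move along a curve $x=s(t)$. On its two sides, $\cL$ has the coefficients of $H^-$ and $H^+$. The operator $\cB$ keeps the constant coefficients it has in \eqref{LB}, and acts on traces at $s(t)$. We write $J^n\phi$ for the collection of all $(t,x)$-derivatives of $\phi$ of order at most $n$, and $|J^n\phi|_s$ for the norm of its two traces.

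\begin{proposition}\label{p:energy}
There are positive $\delta_0$, $\theta$, $C$ with the following property. Let $s(t)$ be smooth, and let $\alpha_1,\alpha_2,\phi$ be real functions, smooth up to the curve $x=s(t)$ on each side. Assume that $|s|$, $|s'|$, $|J^1\alpha_1|$, $|J^1\alpha_2|$ are at most $\delta_0$, and that $\|J^2\phi\|_\eta$ is locally bounded in time. Then there is a function $\cE(t)$ with $C^{-1}\|J^1\phi\|_\eta^2\le\cE\le C\|J^1\phi\|_\eta^2$ and
\begin{equation}\label{energy}
\cE'+2\theta\,\cE+\theta\,|J^1\phi|_s^2\le C\|\cL\phi-\alpha_1\phi_{tx}-\alpha_2\phi_{xx}\|_\eta^2+C|\cB\phi|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $f:=\cL\phi-\alpha_1\phi_{tx}-\alpha_2\phi_{xx}$. Then $f/g$ equals $\Lambda z-\alpha_1z_{tx}-\alpha_2z_{xx}$ plus a linear form in $Z$ with coefficients $\cO(\delta_0)$. The product of a component of $Z$ with $z_{tx}$ or $z_{xx}$ is a space-time divergence of quadratic forms in $Z$, plus a quadratic form in $Z$. For instance,
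\[
z_tz_{xx}=(z_tz_x)_x-\tfrac12(z_x^2)_t,\qquad zz_{xx}=(zz_x)_x-z_x^2.
\]
So \eqref{identity} holds with $f/g$ in place of $\Lambda z$, after changing the coefficients of $\se,\sj,\sr$ by $\cO(\delta_0)$.

With this modified $\se$, set $\cE:=\int\se\,\md x+K(z^-)^2$. By Lemma~\ref{l:signs} and the trace inequality, $\cE$ is comparable to $\|Z\|_{L^2}^2$, hence to $\|J^1\phi\|_\eta^2$. Integrating the identity in $x$ gives
\[
\cE'+\big(\sj^--\sj^+-2Kz^-z_t^-\big)+\int\sr=\int\rho(X+\eps z)\frac fg+s'\big(2Kz^-z_x^--[\se]\big).
\]
The last term is $\cO(\delta_0)(|Z^-|^2+|Z^+|^2)$. So is the error made in \eqref{flux} by modifying $\sj$ and evaluating coefficients at $s$ instead of $0$. For small $\delta_0$, Lemma~\ref{l:signs} absorbs these terms, and Young's inequality gives \eqref{energy}.
\end{proof}

\section{Spectral and nonlinear convective stability}\label{s:stab}

\subsection{Spectral stability}

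\begin{theorem}\label{t:spectral}
A weight gives a spectral gap if and only if it is admissible, and $0$ is then an algebraically simple eigenvalue. Such weights exist if and only if \eqref{cond} holds, which is automatic for types \textup{(iii)--(v)}. Waves of type \textup{(i)}, and waves of type \textup{(ii)} with $F>\sqrt{2\nu(\nu+1)}$, have spectrum in $\{\Re\lambda>0\}$ for every weight.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:gamma}, \ref{l:disp} and~\ref{l:weights}, it remains only to show that an admissible weight gives a gap and a simple eigenvalue $0$. Let $\Re\lambda>-\theta$, with $\theta$ as in Lemma~\ref{l:disp} and Proposition~\ref{p:energy}.

We use the following standard fact \cite{Co}. If a bounded continuous matrix $G(x)$ on a half-line converges at infinity to a matrix with no imaginary eigenvalue, then $\d_x-G:H^1\to L^2$ is onto, and its kernel has the dimension of the space of decaying solutions of the limiting system. By Lemma~\ref{l:disp}, this applies on each half-line to the first two rows of \eqref{Llambda}, after conjugation by $\omega$. The dimensions are constant on $\{\Re\lambda>-\theta\}$, and for large real $\lambda$ the spatial exponents are $-\lambda/c_\pm+\cO(1)$. So the dimension is $1$ on the left. On the right it is $1$ for a smooth wave and $0$ for a discontinuous one. Counting $\psi$, there remain two unknown constants and two conditions at $x=0$, namely continuity of $v$ or the jump conditions. Hence $L_\lambda$ is invertible whenever it is injective.

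Define the mass $m(v,\psi):=\int v_1-\psi[H]$, and let $\Pi(f_1,f_2,f_3,f_4):=\int f_1-f_3$. Then
\begin{equation}\label{mass}
\Pi L_\lambda=\lambda\,m.
\end{equation}
Suppose that $L_\lambda(v,\psi)=0$ and $m(v,\psi)=0$. Let $\Phi:=\int_{-\infty}^xv_1$ for $x<0$ and $\Phi:=-\int_x^\infty v_1$ for $x>0$. Since $\eta_L>0>\eta_R$, Young's convolution inequality gives $\Phi\in L^2_\eta$. Moreover $v=(\Phi',\lambda\Phi)$ and $[\Phi]=(H_*-H_R)\psi$, with $[\Phi]=0$ for a smooth wave. So $\phi:=e^{\lambda t}\Phi$ solves $\cL\phi=0$ and $\cB\phi=0$. Proposition~\ref{p:energy}, applied to its real and imaginary parts with $\alpha_1=\alpha_2=s=0$, gives $\|\phi(t)\|_\eta=\cO(e^{-\theta t})$. Thus $\Phi=0$, and $(v,\psi)=0$.

By \eqref{mass}, it follows that $L_\lambda$ is injective for $\lambda\ne0$. It also follows that $m$ is injective on $\ker L_0$. This kernel is therefore spanned by the translation mode $y_0:=((-H',0),1)$, whose mass is $\Delta\neq0$. A Jordan chain would satisfy $L_0y+(\d_\lambda L_\lambda)y_0=0$, and applying $\Pi$ would give $m(y_0)=0$. So $0$ is simple.
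\end{proof}

\subsection{Nonlinear stability}

\begin{theorem}\label{t:nonlinear}
Let $W$ be a wave of type \textup{(ii)--(v)} satisfying \eqref{cond}, and fix any weight giving a spectral gap. There are positive $\delta$, $\theta$, $C$ such that the following holds. Let $w_0=(h_0,\cdot)$ be initial data with
\[
\delta_{w_0}:=\|w_0-W\|_{H^2_\eta(\Omega)}\le\delta,
\]
and, if $W$ is discontinuous, with $w_0-W$ supported away from $0$. Then \eqref{sv} has a global solution $w$ with data $w_0$, and there is $\psi\in C^1(\R_+)$ with $\psi(0)=0$ such that, for all $t\geq0$,
\begin{equation}\label{decay}
\|w(t,\cdot+ct+\psi(t))-W\|_{H^2_\eta(\Omega)}+|\psi'(t)|+|\psi(t)-\psi_\infty|\le Ce^{-\theta t}\delta_{w_0}.
\end{equation}
Here $\psi_\infty:=\Delta^{-1}\int_\R(h_0-H)$, so that $|\psi_\infty|\le C\delta_{w_0}$. If $W$ is discontinuous, $w$ has a single shock, located at $ct+\psi(t)$. If $W$ is smooth, $w$ is the unique solution with $w(t,\cdot+ct)-W\in C^0(\R_+;H^2_\eta(\R))$.
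\end{theorem}

\begin{remark}
The weight in \eqref{decay} travels with the wave. This is how we read \cite[Theorem~5.3]{FRYZ}, consistently with the linear estimates and the discontinuous case of that paper.
\end{remark}

We need the classical short-time theory \cite{LY,Ma,Me,BS}, in the following form.

\begin{quote}
There is $\delta_1>0$ such that, if $w_0-W\in C_c^\infty(\Omega)$ has $W^{1,\infty}$ norm less than $\delta_1$, then there is a unique maximal solution that is smooth (type (v)), or smooth up to a single smooth Lax shock curve on each side (types (ii)--(iv)). On bounded time intervals it equals $W(x-ct)$ for large $|x|$. It is global if, throughout its lifespan and with its shock translated to $0$, it stays within $\delta_1$ of $W$ in $W^{1,\infty}(\Omega)$, in the moving frame.
\end{quote}

The hypotheses of that theory hold here. The system is strictly hyperbolic. Near the subshock the data agree with an exact solution, so they are compatible to all orders. The subshock is a noncharacteristic Lax shock. It satisfies the Lopatinski condition because, in the variables $(h,p)$, the jump $([H],0)$ is independent of the outgoing eigenvector $(1,-c_-)$ at $0^-$.

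\begin{proof}[Proof of Theorem~\ref{t:nonlinear}]
By Theorem~\ref{t:spectral} the weight is admissible. Until Step~4 we assume that $w_0-W\in C_c^\infty(\Omega)$.

\smallskip
\emph{Step 1: the antiderivative.}
Use $x-ct-\psi_\infty$ as space variable, still called $x$. The shock, if there is one, is then at $s(t)=\psi(t)-\psi_\infty$. By the choice of $\psi_\infty$ and conservation of mass, $\int_\R(h-H)\,\md x=0$ at all times. As long as $s$ is small, define
\[
\phi:=\int_{-\infty}^x(h-H^-)\quad\text{for }x<s(t),\qquad
\phi:=-\int_x^\infty(h-H^+)\quad\text{for }x>s(t).
\]
For a smooth wave, the two formulas define the same function on $\R$. By the first equation of \eqref{hp} and the vanishing of the total mass,
\begin{equation}\label{pot}
h=H^\pm+\phi_x,\qquad p=q_0+\phi_t,\qquad[\phi]=\int_0^s(H^--H_R)\,\md x.
\end{equation}
For large $|x|$, $\phi$ is independent of $t$ and decays at least like $H'$, so all its derivatives lie in $L^2_\eta$.

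Expand $P$ and $R$ about $(H^\pm,q_0)$. The second equation of \eqref{hp} becomes $\cL\phi=\d_xP_2-R_2$, where $P_2$ and $R_2$ are the quadratic Taylor remainders. That is,
\begin{equation}\label{nonlin}
\cL\phi=\alpha_1\phi_{tx}+\alpha_2\phi_{xx}+\alpha_0,
\end{equation}
where the $\alpha_i$ are smooth functions of $(H^\pm,\phi_t,\phi_x)$. At $\phi_t=\phi_x=0$, the functions $\alpha_1,\alpha_2$ vanish and $\alpha_0$ vanishes to second order.

The last equation of \eqref{pot} determines $s$ as a smooth function of $[\phi]$, with $s=[\phi]/(H_*-H_R)+\cO([\phi]^2)$. By \eqref{ode}, $P(H^-(s))=P(H_R)+R(H_*)s+\cO(s^2)$. So the condition $[P]=[p]^2/[h]$ in \eqref{RH} takes the form
\begin{equation}\label{nonlinBC}
\cB\phi=G(J^1\phi^-,J^1\phi^+),
\end{equation}
with $G$ smooth and vanishing to second order at $0$.

Let $\cN(t):=\|J^3\phi(t)\|_\eta+|s(t)|$. At $t=0$, the functions $\phi_x$ and $\phi_t$ are $\cO(\delta_{w_0})$ in $H^2_\eta$, because $|\psi_\infty|\le C\delta_{w_0}$ and $H'\in H^2_\eta$. Young's convolution inequality bounds $\phi$ itself, and \eqref{nonlin} bounds $\phi_{tt}$, $\phi_{ttx}$, $\phi_{ttt}$. Thus $\cN(0)\le C\delta_{w_0}$.

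\smallskip
\emph{Step 2: time derivatives.}
Suppose that $\cN\le\delta_2$ on $[0,T]$, with $\delta_2$ small. The constants below do not depend on $T$ or $\delta_2$. Since $\omega\ge1$, Sobolev embedding gives $|J^2\phi|\le C\delta_2$ pointwise. By \eqref{pot} and $s'=-[\phi_t]/[h]$,
\begin{equation}\label{sbound}
|s|+|s'|+|s''|\le C|J^2\phi|_s\le C\|J^3\phi\|_\eta.
\end{equation}
So the smallness hypotheses of Proposition~\ref{p:energy} hold.

Let $j\in\{0,1,2\}$ and $\phi_j:=\d_t^j\phi$. Apply $\d_t^j$, which commutes with $\cL$, to \eqref{nonlin}. Differentiate \eqref{nonlinBC} $j$ times along the shock, where $\md/\md t=\d_t+s'\d_x$. In both cases each error term is a product of a factor $\cO(\delta_2)$ with a derivative of $\phi$ of order at most three. Hence
\begin{equation}\label{errors}
|\cL\phi_j-\alpha_1\d_t\d_x\phi_j-\alpha_2\d_x^2\phi_j|\le C\delta_2|J^3\phi|,\qquad
|\cB\phi_j|\le C\delta_2|J^3\phi|_s.
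\end{equation}
Next, $|a+\alpha_2|$ is bounded below. We may therefore solve \eqref{nonlin} for $\phi_{xx}$, its $t$-derivative for $\phi_{txx}$, and then its $x$-derivative for $\phi_{xxx}$. This gives, pointwise and up to the shock,
\begin{equation}\label{recover}
|J^3\phi|\le C\sum_{j=0}^2|J^1\phi_j|.
\end{equation}

\smallskip
\emph{Step 3: closing the estimate.}
Let $\cE_*$ be the sum of the energies of $\phi_0,\phi_1,\phi_2$ given by Proposition~\ref{p:energy}. By \eqref{recover}, $\cE_*$ is comparable to $\|J^3\phi\|_\eta^2$. By \eqref{energy}, \eqref{errors} and \eqref{recover},
\[
\cE_*'+2\theta\cE_*+C^{-1}|J^3\phi|_s^2\le C\delta_2^2\big(\cE_*+|J^3\phi|_s^2\big).
\]
Fix $\delta_2$ so small that this gives $\cE_*'+\theta\cE_*\le0$, and that $\cN\le\delta_2$ keeps the solution within $\delta_1$ of $W$. Together with \eqref{sbound}, we obtain
\[
\cN(t)\le Ce^{-\theta t/2}\delta_{w_0}\qquad\text{on }[0,T].
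\]
Choose $\delta$ with $C\delta\le\delta_2/2$. By continuity of $\cN$, the bound then holds throughout the lifespan of the solution, which is therefore global.

For a smooth wave, set $\psi(t):=(1-e^{-t})\psi_\infty$ and $s:=\psi-\psi_\infty$. In all cases,
\[
(h,p)(t,\cdot+s)-(H,q_0)=(\phi_x,\phi_t)(t,\cdot+s)+\big(H^\pm(\cdot+s)-H^\pm,0\big).
\]
The last term is $\cO(|s|)$ in $H^2_\eta(\Omega)$. This proves \eqref{decay}, after decreasing $\theta$.

\smallskip
\emph{Step 4: general data.}
Halve $\delta$, and approximate $w_0-W$ in $H^2_\eta(\Omega)$ by elements of $C_c^\infty(\Omega)$. For discontinuous waves this is possible by the support assumption. By Steps 2 and 3, the corresponding shifted perturbations are bounded in $L^\infty(\R_+;H^2_\eta)$, their time derivatives in $L^\infty(\R_+;H^1_\eta)$, and the phases in $W^{2,\infty}$. By Ascoli's theorem, a subsequence of the perturbations converges locally uniformly on each closed half-line, together with first space derivatives, and the phases converge in $C^1_{loc}$. The limit solves \eqref{sv}, with the jump and Lax conditions in the discontinuous case. It satisfies \eqref{decay} by weak lower semicontinuity.

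For a smooth wave, Lipschitz solutions are unique, and only continuity in time remains. Multiplied by a smoothed version of $\omega$, the perturbation solves a linear symmetrizable hyperbolic system with $H^2$ data. Its coefficients are smooth functions of $x$ plus terms in $L^\infty H^2\cap W^{1,\infty}H^1$. The $L^2$ solution of such a system belongs to $C^0(\R_+;H^2)$ \cite[Chapter~2]{BS}.
\end{proof}

\begin{thebibliography}{ABYZ}

\bibitem[ABYZ]{ABYZ} J.~Alexopoulos, J.~B\"arlin, Z.~Yang, and K.~Zumbrun, \emph{Stability of discontinuous shock profiles of general relaxation systems}, arXiv:2612.24679 (2026).

\bibitem[BCHS]{BCHS} G.~Bastin, J.-M.~Coron, A.~Hayat, and P.~Shang, \emph{Boundary feedback stabilization of hydraulic jumps}, IFAC J. Syst. Control 7 (2019).

\bibitem[BS]{BS} S.~Benzoni-Gavage and D.~Serre, \emph{Multidimensional hyperbolic partial differential equations}, Oxford University Press, 2007.

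\bibitem[Co]{Co} W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[DFP]{DFP} B.~Devyver, M.~Fraas, and Y.~Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014); arXiv:1208.2342.

\bibitem[FR]{FR} G.~Faye and L.~M.~Rodrigues, \emph{Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws}, arXiv:2207.12686 (2022).

\bibitem[FRYZ]{FRYZ} G.~Faye, L.~M.~Rodrigues, Z.~Yang, and K.~Zumbrun, \emph{Existence and stability of nonmonotone hydraulic shocks for the Saint Venant equations of inclined thin-film flow}, arXiv:2307.10657 (2023). Numbering refers to the arXiv version.

\bibitem[GaR]{GaR} Th.~Gallay and G.~Raugel, \emph{Stability of propagating fronts in damped hyperbolic equations}, arXiv:patt-sol/9809007 (1998).

\bibitem[Go]{Go} J.~Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986).

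\bibitem[LY]{LY} T.-T.~Li and W.-C.~Yu, \emph{Boundary value problems for quasilinear hyperbolic systems}, Duke University Mathematics Series V, 1985.

\bibitem[L]{L} T.-P.~Liu, \emph{Hyperbolic conservation laws with relaxation}, Comm. Math. Phys. 108 (1987).

\bibitem[Ma]{Ma} A.~Majda, \emph{The existence of multidimensional shock fronts}, Mem. Amer. Math. Soc. 43 (1983), no.~281.

\bibitem[MN]{MN} A.~Matsumura and K.~Nishihara, \emph{Asymptotic stability of traveling waves for scalar viscous conservation laws with non-convex nonlinearity}, Comm. Math. Phys. 165 (1994).

\bibitem[Me]{Me} G.~M\'etivier, \emph{Stability of multidimensional shocks}, in Advances in the theory of shock waves, Birkh\"auser, 2001.

\bibitem[Sa]{Sa} D.~H.~Sattinger, \emph{On the stability of waves of nonlinear parabolic systems}, Adv. Math. 22 (1976).

\bibitem[SYZ]{SYZ} A.~Sukhtayev, Z.~Yang, and K.~Zumbrun, \emph{Spectral stability of hydraulic shock profiles}, Phys. D 405 (2020); arXiv:1810.01490.

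\bibitem[W]{W} G.~B.~Whitham, \emph{Linear and nonlinear waves}, Wiley, 1974.

\bibitem[YZ]{YZ} Z.~Yang and K.~Zumbrun, \emph{Stability of hydraulic shock profiles}, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1809.02912.

\end{thebibliography}

\end{document}
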